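\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\S{\mathbb S}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\H{\mathcal H}
\def\P{\mathcal P}
\def\one{{\bf 1}}

\begin{document}
\title{Resonances near the real axis for Schr\"odinger operators with axially symmetric potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a nonzero, real, bounded and compactly supported potential on $\R^d$, $d\geq2$, which is invariant under the rotations of $k\geq2$ of the variables. We prove that every sector around the positive real axis contains at least $cr^k$ resonances of modulus at most $r$. No sign, smoothness or genericity condition is imposed. Resonances occur even within a distance $C|\lambda|/\log|\lambda|$ of the real axis, and this is optimal up to a power of $\log\log|\lambda|$. The proof combines a lower bound on the phase shifts with a propagation of smallness for the logarithmic derivative of the partial scattering determinants.
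\end{abstract}

\section{Introduction}

Resonances describe the oscillation and the decay of waves in an open system. For a Schr\"odinger operator $H=-\Delta+V$ on $\R^d$ with $V$ bounded and compactly supported, they are the poles of the meromorphic continuation of
$$
(H-\lambda^2)^{-1}:L^2_{\rm comp}(\R^d)\to L^2_{\rm loc}(\R^d)
$$
from the upper half-plane. The decay rate attached to a resonance $\lambda$ is $-\im\lambda$, so those close to the real axis are the most relevant ones. General accounts of the subject are \cite{DZ,Z17}.

Upper bounds are well understood: the number of resonances of modulus at most $r$ is $O(r^d)$, see \cite{Z89a} for odd $d$ and \cite{Vo} for a fixed sheet in even dimensions. Lower bounds are much harder, and a complex potential may have no resonance at all \cite{C06}. For nonzero real potentials in odd dimensions, a lower bound of order $r^d$ is conjectured in \cite{Z17}. If $V$ is smooth, there are infinitely many resonances \cite{SZ}, and their number is at least linear along a sequence of radii \cite{SB}, see also \cite{C99}. If $V$ is only bounded, Smith and Zworski \cite{SmZ} obtained one resonance, and infinitely many when $V\in H^{(d-3)/2}$. They left open whether this regularity is needed.

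Superlinear bounds have been obtained in three situations. Potentials of one sign have $cr^{d-1}$ resonances on the imaginary axis in odd dimensions \cite{LP,Va}, see \cite{C15} for even dimensions. Radial potentials with a jump at the boundary of their support obey a Weyl law \cite{Z89b,DV,Cu1}. Finally, generic potentials attain the maximal order of growth \cite{CH,DV,Cu1}, and their resonances have been counted in sectors \cite{C12}. For a given potential, the usual way of finding resonances near the real axis is to exhibit a singularity of the wave trace \cite{SjZ}, see \cite{Cu2} for recent work on logarithmic regions. This method gives nothing when $V$ is smooth.

Two questions thus remain for a given real potential. Does it have superlinearly many resonances, or even infinitely many if it is rough? And how close to the real axis must they come? We answer them for all potentials with an axial symmetry. Write the points of $\R^d=\R^k\times\R^{d-k}$ as $z=(x,y)$, and assume that $V\in L^\infty(\R^d)$ is real, compactly supported and of the form
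\begin{equation}\label{symmetry}
V(x,y)=v(|x|,y),\qquad 2\leq k\leq d.
\end{equation}
The dependence on $y$ is arbitrary. Resonances are counted with multiplicity, and for even $d$ we use the sheet reached by crossing $(0,\infty)$ from above.

\begin{theorem}\label{main}
Let $V\neq0$ satisfy \eqref{symmetry}. There exists $C>1$ such that, whenever $r\geq C$ and $C/\log r\leq\varepsilon\leq1$, the region
$$
\bigl\{\lambda\in\C \mid r/C\leq\re\lambda\leq r,\ \ -\varepsilon\re\lambda\leq\im\lambda<0\bigr\}
$$
contains at least $\e^{-C/\varepsilon}\,r^k$ resonances of $H$.
\end{theorem}

For fixed $\varepsilon$, the theorem gives $c_\varepsilon r^k$ resonances in a sector. In particular, every nonzero axially symmetric potential on $\R^3$ has at least $cr^2$ resonances, and the question of Smith and Zworski is settled for the class \eqref{symmetry} in every dimension. To our knowledge, no superlinear bound was known for this class. For $k=d$ the order $r^d$ is optimal. For $k<d$ we do not reach the conjectured order, and we prove nothing about potentials without symmetry.

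At the other end of the range, the choice $\varepsilon=C/(\alpha\log r)$ with $0<\alpha\leq1$ gives $r^{k-\alpha}$ resonances within a distance $O(r/\log r)$ of the real axis. Theorem \ref{free} below shows that $r/\log r$ cannot be replaced by $cr/(\log r\,(\log\log r)^2)$ with $c$ arbitrarily small.

The proof rests on a contrast between two energy ranges. At angular momentum $l$, the phase shift is exponentially small for $\lambda\leq l/8$, but we show that it has polynomial size somewhere in $\lambda\leq Kl$. A related contrast between low and high energies underlies the existence proof of \cite{SZ}. The obstacle to a quantitative use of it is the growth of the scattering determinant, whose logarithm may be much larger than $l$ in the complex domain. We therefore work with the logarithmic derivative. It is only polynomially large away from its poles, so it needs about $l$ poles to pass from one behaviour to the other.

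The paper is organized as follows. Section 2 collects estimates on the free resolvent at fixed angular momentum. In Section 3 we introduce the partial scattering determinants, express their phases by a trace formula, and bound these phases from below. This is where the reality of $V$ is used in an essential way.

Section 4 is independent of the others and contains the example showing that the width in Theorem \ref{main} is nearly optimal. Section 5 contains the complex analysis and the proof of Theorem \ref{main}.

\section{Preliminaries}

After a dilation, we may assume that $V$ is supported in the closed unit ball $B$. We set $q:=d-k$, $M:=\|V\|_\infty$ and
$$
\Sigma:=\{\lambda\in\C\mid\re\lambda>0,\ \im\lambda\geq0\}.
$$
The constants $C,c>0$ depend only on $V$, $d$ and $k$. The trace norm and the Hilbert--Schmidt norm are denoted by $\|\cdot\|_1$ and $\|\cdot\|_2$.

Let $R_0(\lambda):=(-\Delta-\lambda^2)^{-1}$ for $\im\lambda>0$. For $g\in L^2(B)$ one has
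\begin{equation}\label{agmon}
|\lambda|\,\|R_0(\lambda)g\|_{L^2(B)}+\|\nabla R_0(\lambda)g\|_{L^2(B)}\leq C\|g\|.
\end{equation}
For $|\lambda|\geq1$ this is Agmon's estimate \cite[App.~A]{A}. For $|\lambda|\leq1$ it holds because the kernels of $\lambda R_0(\lambda)$ and $\nabla R_0(\lambda)$ are $O(|z-z'|^{1-d})$ on $B\times B$.

The compact operator $G^+(\lambda):=\one_BR_0(\lambda)\one_B$ on $L^2(B)$ extends holomorphically from the first quadrant to $\re\lambda>0$. A point of this half-plane is a resonance exactly when $1+VG^+(\lambda)$ has a nontrivial kernel, and its multiplicity is at least the dimension of this kernel \cite[Chap.~3]{DZ}. It is this dimension that we shall count.

Set $G^-(\lambda):=G^+(\overline\lambda)^*$. Stone's formula and analytic continuation give
\begin{equation}\label{stone}
G^+(\lambda)-G^-(\lambda)=2\pi i\,T(\lambda),\qquad T(\lambda):=\frac{\lambda^{d-2}}{2(2\pi)^d}\,E(\lambda)E(\overline\lambda)^*,
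\end{equation}
where $E(\lambda):L^2(\S^{d-1})\to L^2(B)$ has the kernel $\e^{i\lambda\theta\cdot z}$.

Let $Y$ be a normalized spherical harmonic of degree $l\geq1$ on $\S^{k-1}$, and let $\H_Y\subset L^2(\R^d)$ consist of the functions $g(|x|,y)Y(x/|x|)$. This subspace reduces $\Delta$, $V$ and $\one_B$. Up to unitary equivalence the restricted operators depend only on $l$, and we mark them with the subscript $l$. There are at least $cl^{k-2}$ mutually orthogonal subspaces $\H_Y$ of degree $l$.

The operator $T_l(\lambda)$ is nonnegative for $\lambda>0$. Let $W=W(|x|,y)$ be bounded and supported in $B$, and set
$$
\overline W(\rho):=\int_{\R^q}W(\rho,y)\,\d y,\qquad \nu:=l+\frac{k-2}{2}.
$$
The Hankel transform in $|x|$ and the Fourier transform in $y$ give
\begin{equation}\label{bessel}
\Tr\bigl(WT_l(\lambda)\bigr)=\frac{1}{2(2\pi)^{q}}\int_{|\eta|<\lambda}\int_0^1\overline W(\rho)\,J_\nu\Bigl(\rho\sqrt{\lambda^2-|\eta|^2}\Bigr)^2\rho\,\d\rho\,\d\eta .
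\end{equation}
When $q=0$, the integrations in $y$ and $\eta$ are omitted.

\begin{lemma}\label{estimates}
The following estimates hold for all $l\geq1$.
\begin{enumerate}
\item[{\rm(i)}] $\|G_l^+(\lambda)\|\leq C(|\lambda|+l)^{-1}$ for $\lambda\in\Sigma$.
\item[{\rm(ii)}] $\Tr T_l(\lambda)\leq C\lambda^{q-1}$ for $\lambda>0$.
\item[{\rm(iii)}] $\|T_l(\lambda)\|_1\leq Cl^{d-2}\e^{-2l}$ for $|\lambda|\leq l/8$.
\item[{\rm(iv)}] The singular values $\mu_j$ of $T_l(\lambda)$ satisfy
$$
\sum_j\log(1+4\pi M\mu_j)\leq C(1+|\lambda|)^{d+1}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\in\H_Y\cap H^1(\R^d)$, the angular part of the gradient gives
$$
\int_B|\nabla u|^2\geq l^2\int_B|x|^{-2}|u|^2\geq l^2\int_B|u|^2 .
$$
Together with \eqref{agmon}, this proves (i).

If $q=0$, the operator $T_l(\lambda)$ has rank one, so (ii) follows from (i) and \eqref{stone}. In other words, $\int_0^1J_\nu(\mu\rho)^2\rho\,\d\rho\leq C/\mu$ for all $\mu>0$. Inserting this into \eqref{bessel} with $W=\one_B$ gives (ii) for $q\geq1$.

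Let $E_n(\lambda)$ be obtained from $E(\lambda)$ by keeping the terms of degree less than $n$ in the exponential series. Its range consists of polynomials of degree less than $n$. For $n\geq8|\lambda|$,
\begin{equation}\label{taylor}
\|E(\lambda)-E_n(\lambda)\|_2\leq C\sum_{j\geq n}\frac{|\lambda|^j}{j!}\leq C\Bigl(\frac{\e|\lambda|}{n}\Bigr)^n\leq C\e^{-n}.
\end{equation}
The range of $E_l(\lambda)$ is orthogonal to $\H_Y$, so (iii) follows from \eqref{stone} and \eqref{taylor}.

Finally, $E_n(\lambda)$ has rank at most $n^d$, and $\|E(\lambda)\|\leq C\e^{|\lambda|}$. Hence $\mu_j\leq\e^{C(1+|\lambda|)}$ for all $j$, and $\mu_j\leq C\e^{-n/2}$ if $j>n^d$ and $n\geq C(1+|\lambda|)$. Summation gives (iv).
\end{proof}

\section{Lower bound for the phase shift $\xi_l$}

For $\kappa\in[0,1]$, let $H_{\kappa,l}$ be the restriction of $-\Delta+\kappa V$ to $\H_Y$, and put $A^\pm_\kappa(\lambda):=1+\kappa VG_l^\pm(\lambda)$. From now on $l$ is so large that $l^2\geq M$ and $\|VG_l^+(\lambda)\|\leq1/2$ on $\Sigma$. Then $H_{\kappa,l}\geq l^2|x|^{-2}+\kappa V\geq0$.

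The \emph{partial scattering determinant} is
$$
s_l(\lambda):=\det\Bigl(A_1^+(\lambda)^{-1}A_1^-(\lambda)\Bigr)=\det\Bigl(1-2\pi i\,A_1^+(\lambda)^{-1}VT_l(\lambda)\Bigr).
$$
It is holomorphic in a neighbourhood of $\Sigma$. If $s_l(\lambda)=0$ with $\lambda\in\Sigma$, then $1+VG_l^-(\lambda)$ is not invertible. Taking adjoints and exchanging the two factors, we see that $1+VG_l^+(\overline\lambda)$ is not invertible either. Thus
\begin{equation}\label{zeros}
s_l(\lambda)=0\quad\Longrightarrow\quad\ker\bigl(1+VG^+(\overline\lambda)\bigr)\cap\H_Y\neq\{0\}\ \text{ for every $Y$ of degree $l$.}
\end{equation}

For $\lambda>0$ we define the \emph{phase shift}
$$
\xi_l(\lambda):=\int_0^1\Tr\bigl(VT_{\kappa,l}(\lambda)\bigr)\d\kappa,\qquad
T_{\kappa,l}:=\bigl((A_\kappa^+)^{-1}\bigr)^*\,T_l\,(A_\kappa^+)^{-1}.
$$
This function is real and continuous. The next lemma contains the Birman--Krein and Birman--Solomyak formulas \cite{BS} in our setting.

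\begin{lemma}\label{phase}
For large $l$ the following statements hold.
\begin{enumerate}
\item[{\rm(i)}] $s_l(\lambda)=\e^{-2\pi i\xi_l(\lambda)}$ and $|\xi_l(\lambda)|\leq C\lambda^{q-1}$ for $\lambda>0$.
\item[{\rm(ii)}] $\log|s_l(\lambda)|\leq C(1+|\lambda|)^{d+1}$ on $\Sigma$.
\item[{\rm(iii)}] $|s_l(\lambda)-1|\leq\e^{-l}$ for $\lambda\in\Sigma$ with $|\lambda|\leq l/8$, and $|\xi_l(\lambda)|\leq\e^{-l}$ for $0<\lambda\leq l/8$.
\item[{\rm(iv)}] For $t>0$, set $\psi(\kappa):=\Tr\bigl(V\e^{-tH_{\kappa,l}}\one_B\bigr)$. Then
$$
\Psi_l(t):=\int_0^\infty\e^{-t\lambda^2}\xi_l(\lambda)\,2\lambda\,\d\lambda=\int_0^1\psi(\kappa)\,\d\kappa .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
For $\lambda>0$, the operators $G_l^\pm(A_\kappa^\pm)^{-1}$ are the boundary values of $\one_B(H_{\kappa,l}-\lambda^2\mp i0)^{-1}\one_B$. Their difference is
$$
(1+\kappa G_l^-V)^{-1}(G_l^+-G_l^-)(1+\kappa VG_l^+)^{-1}=2\pi i\,T_{\kappa,l}.
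$$
Consequently,
$$
\partial_\kappa\log\det\bigl((A_\kappa^+)^{-1}A_\kappa^-\bigr)=\Tr\Bigl(VG_l^-(A_\kappa^-)^{-1}-VG_l^+(A_\kappa^+)^{-1}\Bigr)=-2\pi i\Tr(VT_{\kappa,l}).
$$
Integration in $\kappa$ gives the identity in (i). Since $\|(A_\kappa^+)^{-1}\|\leq2$ on $\Sigma$, the estimates in (i)--(iii) follow from Lemma \ref{estimates}, together with Weyl's inequality for (ii).

The resolvent of $H_{\kappa,l}$, cut off to $B$, is uniformly bounded. The spectral measure cut off to $B$ is therefore absolutely continuous, with density $T_{\kappa,l}(\lambda)$ at the energy $\lambda^2$. This proves (iv).
\end{proof}

\begin{proposition}\label{lower}
There exist $K\geq1$ and $p>0$ such that, for all large $l$,
$$
X_l:=\sup_{0<\lambda\leq Kl}|\xi_l(\lambda)|\geq l^{-p}.
$$
\end{proposition}

\begin{proof}
Splitting the integral $\Psi_l(t)$ at $Kl$ and using Lemma \ref{phase}(i), we get
\begin{equation}\label{split}
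|\Psi_l(t)|\leq t^{-1}X_l+C\,t^{-(q+1)/2}\,\e^{-tK^2l^2/2},
\end{equation}
with $C$ independent of $K$. We bound the left hand side from below in two cases.

\emph{Case 1: $\overline V\neq0$.} Here the first Born term dominates. Since $\|(A_\kappa^+)^{-1}-1\|\leq C/l$, Lemma \ref{estimates}(ii) gives
$$
\Psi_l(t)=\psi(0)+O\bigl(l^{-1}t^{-(q+1)/2}\bigr).
$$
We use two formulas of Weber and Schl\"afli \cite[\S13.31, \S6.22]{W}:
\begin{gather*}
\int_0^\infty\e^{-t\mu^2}J_\nu(\mu\rho)^2\mu\,\d\mu=\frac1{2t}\,\e^{-u}I_\nu(u),\qquad u=\frac{\rho^2}{2t},\\
I_\nu(u)=\frac1\pi\int_0^\pi\e^{u\cos\phi}\cos(\nu\phi)\,\d\phi-\frac{\sin(\nu\pi)}\pi\int_0^\infty\e^{-u\cosh\phi-\nu\phi}\,\d\phi .
\end{gather*}
The second one shows that $b_\nu(u):=\sqrt{2\pi u}\,\e^{-u}I_\nu(u)$ is bounded for $u>0$ and $\nu\geq0$. After the substitution $\phi\mapsto\phi/\sqrt u$, it also shows that $b_\nu(u)-\e^{-\nu^2/2u}\to0$ as $u\to\infty$, uniformly in $\nu$. The first one and \eqref{bessel} give
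$$
\psi(0)=(4\pi t)^{-(q+1)/2}\int_0^1\overline V(\rho)\,b_\nu\Bigl(\frac{\rho^2}{2t}\Bigr)\d\rho .
$$
Take $t=\sigma/\nu^2$ with $\sigma>0$ fixed. By dominated convergence, as $l\to\infty$,
$$
(4\pi t)^{(q+1)/2}\,\Psi_l(t)\longrightarrow L(\sigma):=\int_0^1\overline V(\rho)\,\e^{-\sigma/\rho^2}\d\rho .
$$
The Laplace transform is injective, so we can choose $\sigma$ with $L(\sigma)\neq0$. If $K$ is large, the last term of \eqref{split} is at most $|\Psi_l(t)|/2$ for all large $l$. Hence $X_l\geq ct^{(1-q)/2}\geq c/l$.

\emph{Case 2: $\overline V=0$.} Now $\psi(0)=0$ by \eqref{bessel}, and we use the sign of $\psi'$. The operators $\one_B\e^{-sH_{\kappa,l}}$ are Hilbert--Schmidt for $s>0$, and Duhamel's formula gives
\begin{equation}\label{duhamel}
\psi'(\kappa)=-\int_0^t\bigl\|\e^{-sH_{\kappa,l}/2}\,V\,\e^{-(t-s)H_{\kappa,l}/2}\bigr\|_2^2\,\d s .
\end{equation}
The differentiation under the trace is legitimate because one of $s$ and $t-s$ is at least $t/2$.

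Since $V\neq0$, by polarization there is a real $g\in C_{\rm c}^\infty\bigl((0,\infty)\times\R^q\bigr)$, independent of $l$, such that $u:=gY$ satisfies $\|u\|=1$ and $b:=\langle u,Vu\rangle\neq0$. The number $b$ does not depend on $l$, and $\langle u,H_{\kappa,l}u\rangle\leq Cl^2$.

Let $P$ be the spectral projection of $H_{\kappa,l}$ on $[0,\Lambda l^2]$. As $H_{\kappa,l}\geq0$, one has $\|(1-P)u\|^2\leq C/\Lambda$. We fix $\Lambda$ so large that
$$
\|PVP\|\geq|b|-2M\|(1-P)u\|\geq|b|/2
$$
for all $\kappa$ and all large $l$. The integrand in \eqref{duhamel} is then at least $\e^{-t\Lambda l^2}b^2/4$. Two integrations in $\kappa$ yield
$$
\Psi_l(t)\leq-\tfrac18b^2\,t\,\e^{-t\Lambda l^2}.
$$
For $t=l^{-2}\log l$ this gives $|\Psi_l(t)|\geq cl^{-2-\Lambda}$, whereas the last term of \eqref{split} is $O(l^{q+1-K^2/2})$. Choosing $K^2/2>q+3+\Lambda$, we obtain $X_l\geq cl^{-4-\Lambda}$.
\end{proof}

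\section{Potentials with a wide resonance-free region}

Gevrey regularity is known to produce resonance-free regions of polynomial width \cite{G,R}. We need the corresponding statement at the border of quasi-analyticity. We prove it by a complex distortion in momentum space, a device used for instance in \cite{N}.

\begin{theorem}\label{free}
Let $\omega:[0,\infty)\to[0,\infty)$ be continuous, strictly increasing and concave, with $\omega(0)=0$, $\omega(t)/\log t\to\infty$ and $\int_1^\infty\omega(t)t^{-2}\d t<\infty$. Then there are a nonzero real radial $V\in C_{\rm c}^\infty(\R^d)$ and $C,c>0$ such that $H$ has no resonance with
$$
\re\lambda\geq C,\qquad-c\,\omega(\re\lambda)\leq\im\lambda\leq0 .
$$
\end{theorem}

The theorem applies when $\omega(t)=t/(\log t\,(\log\log t)^2)$ for large $t$. The resulting potential satisfies \eqref{symmetry} for every $k$.

\begin{proof}
We use the classical construction by infinite convolution. Define $t_j$ by $\omega(t_j)=j$ for $j\geq1$. The integral condition gives $a:=\sum_jt_j^{-1}<\infty$. Let $V$ be the convolution of the normalized indicator functions of the centred balls of radii $t_j^{-1}$. It is supported in the ball of radius $a$, which replaces $B$ in this proof.

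The Fourier transform of the $j$-th factor is bounded on $\C^d$ by $\e^{|\im\zeta|/t_j}\min(1,Ct_j/|\zeta|)$. By concavity, the minimum is at most $1/\e$ for at least $c_0\omega(|\zeta|)-1$ indices $j$, with $c_0>0$. Hence
\begin{equation}\label{PW}
|\widehat V(\zeta)|\leq\exp\bigl(1+a|\im\zeta|-c_0\omega(|\zeta|)\bigr),
\end{equation}
and in particular $V$ is smooth.

Let $\lambda_0:=\re\lambda$ be large, set $\tau:=c_0\omega(\lambda_0)/(4a)$, and assume $-\tau/2\leq\im\lambda\leq0$. Since $\omega(t)=o(t)$, we have $\tau\leq\lambda_0$. For $\eta\in\R^d$ put
$$
\gamma(\eta):=\eta-i\tau\,\frac{\eta}{\max(|\eta|,\lambda_0)} .
$$
For $g\in L^2(B)$ and $\zeta\in\C^d$ we claim that
\begin{equation}\label{distorted}
\bigl(VG^+(\lambda)g\bigr)^{\wedge}(\zeta)=\frac1{(2\pi)^d}\int_{\R^d}\frac{\widehat V(\zeta-\gamma(\eta))\,\widehat g(\gamma(\eta))}{\gamma(\eta)\cdot\gamma(\eta)-\lambda^2}\,\det\gamma'(\eta)\,\d\eta .
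\end{equation}
Indeed, keep $\gamma$ fixed and replace $\lambda$ by a point of the first quadrant. The formula then follows from Plancherel's theorem, after moving the radial variable $\rho$ to the curve $\tilde\rho=\rho-i\tau\min(\rho/\lambda_0,1)$. Both sides are holomorphic in the part of the right half-plane above this curve, which contains $\lambda$.

The Jacobian in \eqref{distorted} is bounded. The denominator has modulus at least $\tau\lambda_0/4$, because $|\tilde\rho+\lambda|\geq\lambda_0$ and $|\tilde\rho-\lambda|\geq\tau/4$. Moreover, by concavity,
$$
a\,\bigl|\im\bigl(\gamma(\eta')-\gamma(\eta)\bigr)\bigr|\leq2a\tau\min\Bigl(1,\frac{|\eta'-\eta|}{\lambda_0}\Bigr)\leq\frac{c_0}2\,\omega(|\eta'-\eta|).
$$
By \eqref{PW}, the function $\widehat V(\gamma(\eta')-\gamma(\eta))$ is therefore integrable in $\eta$, uniformly in $\eta'$ and $\lambda$.

Suppose that $g=-VG^+(\lambda)g$. The finite number $S:=\sup_\eta|\widehat g(\gamma(\eta))|$ then satisfies $S\leq CS/(\tau\lambda_0)$. For large $\lambda_0$ this forces $S=0$, and \eqref{distorted} gives $g=0$.
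\end{proof}

\section{Analysis of the scattering determinant}

We begin with a bound on logarithmic derivatives. Local factorizations of this kind are a standard tool for scattering determinants, see for example \cite{PZ}. Let $D$ be the unit disc and $D^+$ its upper half.

\begin{lemma}\label{logder}
Let $N\geq1$, and let $f$ be holomorphic in a neighbourhood of $D^+\cup(-1,1)$ with $|f|\leq\e^N$ in $D^+$. Assume that $f=\e^{i\varphi}$ on $(-1,1)$, where $\varphi$ is real and continuous and $|\varphi|\leq N$ on $[-\frac12,\frac12]$. Let $\P$ consist of the zeros of $f$ in $D^+$ and their conjugates.

Then $F:=f'/f$ extends meromorphically to $D$, and its poles are the points of $\P$. They are simple, and a zero $a$ of order $m_a$ gives the residues $m_a$ at $a$ and $-m_a$ at $\overline a$. For each $\rho<1$,
$$
|F(w)|\leq\frac{C_\rho\,N}{\min\bigl(1,\dist(w,\P)\bigr)^2},\qquad|w|\leq\rho .
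$$
\end{lemma}

\begin{proof}
The extension is given by the reflection $f(w)=1/\overline{f(\overline w)}$, and the description of the poles follows.

Set $\chi(w):=\frac2\pi\log\frac{1+w}{1-w}$. Its imaginary part is the harmonic measure of the half-circle in $D^+$. Thus $f_1:=f\e^{iN\chi}$ satisfies $|f_1|\leq1$ in $D^+$ and $|f_1|=1$ on $(-1,1)$. By the mean value theorem applied to $\varphi+N\chi$, there is $w_0\in[-\frac12,\frac12]$ with $|f_1'(w_0)|\leq CN$.

The variable $Z=2w/(1+w^2)$ maps $D$ conformally onto $\C\setminus\{Z\in\R\mid|Z|\geq1\}$, and $D^+$ onto the upper half-plane. Differentiating the canonical factorization of a bounded holomorphic function \cite[Chap.~II]{Ga}, we find
\begin{equation}\label{factorization}
\frac{\d}{\d Z}\log f_1=i\beta+i\int\frac{\d m(a)}{(Z-a)(Z-\overline a)} .
\end{equation}
Here $\beta\geq0$, and the positive measure $m$ is carried by the zeros of $f_1$ in the upper half-plane and by $\R\setminus(-1,1)$.

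At the real point $Z_0=Z(w_0)$ all the contributions to \eqref{factorization} have the same argument. Hence
$$
\beta+\int|Z_0-a|^{-2}\,\d m(a)\leq CN .
$$
Let $|w|\leq\rho$ and $\Delta:=\min(1,\dist(w,\P))$. On the support of $m$, both $|Z-a|$ and $|Z-\overline a|$ are at least $c_\rho\Delta$. Since $|Z-Z_0|\leq C_\rho$, they are also at least $c'_\rho\Delta\,|Z_0-a|$. The right hand side of \eqref{factorization} is thus $O(N\Delta^{-2})$. The lemma follows, because $\d Z/\d w$ and $\chi'$ are bounded for $|w|\leq\rho$.
\end{proof}

We also need to know that the zeros of $s_l$ are not extremely close to the real axis. From now on, $K$ is the constant of Proposition \ref{lower}.

\begin{lemma}\label{strip}
For large $l$, the function $s_l$ has no zero with $l/32\leq\re\lambda\leq(K+1)l$ and $0\leq\im\lambda\leq l^{-d}$.
\end{lemma}

\begin{proof}
By \eqref{stone} and Lemma \ref{estimates}(i), $\|T_l(\re\lambda)\|\leq C/l$. The explicit kernel of $T$ shows that its derivative is $O(l^{d-2})$ in the region considered, so $\|T_l(\lambda)\|\leq C/l$ there. Then $G_l^-(\lambda)=G_l^+(\lambda)-2\pi iT_l(\lambda)$ is also $O(1/l)$, and $A_1^-(\lambda)$ is invertible.
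\end{proof}

\begin{proposition}\label{count}
There exists $\delta_0\in(0,1/64]$ such that, for large $l$ and $6K/\log l\leq\delta\leq\delta_0$, the function $s_l$ has at least $2^{-8K/\delta}\,l$ distinct zeros in the rectangle
$$
l/32\leq\re\lambda\leq(K+1)l,\qquad0<\im\lambda\leq2\delta l .
$$
\end{proposition}

\begin{proof}
Put $f(w):=s_l(lw)$, $F:=f'/f$, $I:=[1/16,K]$ and
$$
\varrho(w):=\max\bigl(\dist(\re w,I),|\im w|\bigr),\qquad\Pi_t:=\{w\mid\varrho(w)\leq t\}.
$$
The function $\varrho$ is $1$-Lipschitz. Set $\gamma:=2^{-4K/\delta}$, so that $\gamma l\geq\sqrt l$ by the assumption on $\delta$. Let $a_1,\dots,a_n$ be the distinct zeros of $f$ in the upper half of $\Pi_{2\delta}$. We suppose that $n\leq\gamma^2l$ and derive a contradiction. The function
$$
h:=QF,\qquad Q(w):=\prod_{j=1}^n(w-a_j)(w-\overline{a_j}),
$$
is holomorphic on $\Pi_{2\delta}$, where $|Q|\leq(K+2)^{2n}$.

\emph{Step 1: an upper bound for $h$.} By Lemma \ref{phase}(i) and (ii), Lemma \ref{logder} applies to $f$ in the disc with diameter $(0,2K+2)$, with $N=Cl^{d+1}$. The rectangle $\Pi_{1/32}$ is a compact subset of this disc.

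Choose $t\in[\delta,3\delta/2]$ at distance at least $\delta/(4(n+1))$ from every $\varrho(a_j)$. Then $\partial\Pi_t$ is at least that far from all the poles of $F$, and so $|F|\leq l^{d+4}$ on $\partial\Pi_t$ for large $l$. By the maximum principle,
$$
|h|\leq\mathcal M:=l^{d+4}(K+2)^{2n}\qquad\text{on }\Pi_\delta .
$$

\emph{Step 2: propagation of smallness.} By Lemma \ref{phase}(iii) and reflection, $f=1+O(\e^{-l})$ in the disc $|w-1/16|<1/16$. Cauchy's estimate gives $|F|\leq C\e^{-l}$ for $|w-1/16|\leq1/32$.

Let $w_j:=1/16+j\delta/4$ for $0\leq j\leq J$, where $J\leq4K/\delta$ is the first index with $w_J\geq K$. Let $m_j$ be the maximum of $|h|/\mathcal M$ on the disc $|w-w_j|\leq\delta/4$. Then $m_0\leq\e^{-l}$. For $j<J$, Hadamard's three circles theorem with centre $w_j$ and radii $\delta/4$, $\delta/2$, $\delta$ gives $m_{j+1}\leq m_j^{1/2}$. These discs cover $\Pi_{\delta/8}$, and therefore
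$$
|h|\leq\mathcal M\,\e^{-\gamma l}\qquad\text{on }\Pi_{\delta/8}.
$$

\emph{Step 3: division by $Q$.} By Chebyshev's theorem, a monic polynomial of degree $n$ attains a modulus at least $(\ell/4)^n$ on any interval of length $\ell$. Hence there is $t\in[\delta/16,\delta/8]$ with
$$
\prod_{j=1}^n|t-\varrho(a_j)|\geq(\delta/64)^n .
$$
On $\partial\Pi_t$ we then have $|Q|\geq(\delta/64)^{2n}$, and so
\begin{equation}\label{small}
|F|\leq l^{d+4}\Bigl(\frac{64(K+2)}{\delta}\Bigr)^{2n}\e^{-\gamma l}\leq\e^{-\gamma l/2}\qquad\text{on }\partial\Pi_t .
\end{equation}
For the last inequality, we fix $\delta_0$ so small that $2\gamma\log(64(K+2)/\delta)\leq1/4$ for $\delta\leq\delta_0$, and we use $n\leq\gamma^2l$ and $\gamma l\geq\sqrt l$.

\emph{Step 4: conclusion.} The residue theorem gives
$$
\frac1{2\pi i}\oint_{\partial\Pi_t}wF(w)\,\d w=2i\sum_{a_j\in\Pi_t}m_{a_j}\im a_j .
$$
By \eqref{small}, the left hand side is $O(\e^{-\sqrt l/2})$. By Lemma \ref{strip}, every term of the sum is at least $l^{-d-1}$. The sum is thus empty for large $l$. So $F$ is holomorphic in $\Pi_t$, and \eqref{small} holds on $I$ by the maximum principle.

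On $I$ one has $F(w)=-2\pi i\,\frac{\d}{\d w}\xi_l(lw)$. Integrating from $w=1/16$ and using Lemma \ref{phase}(iii), we obtain
$$
\sup_{0<\lambda\leq Kl}|\xi_l(\lambda)|\leq\e^{-l}+K\e^{-\sqrt l/2}.
$$
This contradicts Proposition \ref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Set $\delta:=\delta_0\varepsilon$ and consider the integers $l$ with
$$
\frac r{2(K+1)}\leq l\leq\frac r{K+1}.
$$
If the constant $C$ of the theorem is large enough, Proposition \ref{count} applies to each of them. The zeros that it provides satisfy
$$
\frac{r}{64(K+1)}\leq\re\lambda\leq r,\qquad0<\im\lambda\leq64\delta\re\lambda\leq\varepsilon\re\lambda .
$$
By \eqref{zeros}, each zero of $s_l$ gives an element of $\ker(1+VG^+(\overline\lambda))$ in every subspace $\H_Y$ of degree $l$. Elements from mutually orthogonal subspaces are linearly independent, so their contributions add up even when resonances coincide. The number of resonances in the region of the theorem is therefore at least
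$$
\sum_lc\,l^{k-2}\cdot2^{-8K/\delta}\,l\geq c'\,2^{-8K/(\delta_0\varepsilon)}\,r^k .
$$
Since $\varepsilon\leq1$, this is at least $\e^{-C/\varepsilon}r^k$ after enlarging $C$.
\end{proof}

\begin{remark}
The symmetry provides a scalar function $s_l$ whose zeros are conjugates of resonances and which is exponentially close to $1$ on an interval of length comparable to $l$. The full scattering determinant has no such interval, and we do not know a substitute for $s_l$ when $V$ has no symmetry. The same mechanism explains the exponent $k$: a smallness of order $\e^{-l}$ forces only about $l$ zeros, however many variables $y$ there are.
\end{remark}

\end{document}
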